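# On the Variance of the Weight and Stopping Set Distribution of Regular LDPC Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract**

Rathi bounded the probability that the weight or stopping set distribution of a random regular LDPC code is close to its ensemble average. We give a short proof of his bound that uses no saddle point approximation and no central or local limit theorem. Exchanging the bits of two check nodes gives a linear equation for the mean square deviation of the overlap, and integrating its solution gives the second moment. The constant in the bound turns out to depend only on the degrees and on the correlation between two bits of one check node.

## 1 Introduction

The weight distribution of a code $G$ of block length $n$ records the number $N=N(G,n\omega)$ of codewords of each normalized weight $\omega$. For the regular LDPC ensemble with left degree $\mathtt l$ and right degree $\mathtt r$, the average of $N$ is well understood, and so is its growth rate

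$$W_{\rm com}(\omega):=\lim_{n\to\infty}\frac1n\ln\mathbb E[N].$$

To pass from the average to individual codes one needs the variance. Rathi [1, Lemma 3.4] determined it when $W_{\rm com}(\omega)>0$, under two conditions which make $\omega^2$ the dominant normalized overlap between two codewords. He concluded that for every $\epsilon>0$,

$$\liminf_{n\to\infty}\mathrm P\left(1-\epsilon\le\frac{N}{\mathbb E[N]}\le1+\epsilon\right)\ge1-\frac{\delta(\omega,\mathtt l,\mathtt r)}{\epsilon^2},\tag{1}$$

where $\delta$ is given in terms of the determinant and the inverse of a $3\times3$ matrix. His proof uses Hayman's method for the first moment, a three-dimensional local limit theorem for the terms of the second moment, and Laplace's method for their sum.

Second moments of LDPC weight distributions were also studied by Barak and Burshtein [2], and Yang [3] derived exact finite-length formulas. Mori and Tanaka [4] treated constant factors for regular factor graphs by Gaussian approximation of a sum over types. In related models, Coja-Oghlan and Wormald [5] used a central limit theorem for random permutations, and Adler and Haber [6] used a uniform local limit theorem.

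In this paper we prove (1) without approximating the distribution of the overlap. The ratio $\mathbb E[N^2]/\mathbb E[N]^2$ is essentially a partition function, whose logarithmic derivative is the mean square deviation of the overlap under a tilted measure. This single number can be computed by a symmetry argument. We obtain

$$\delta(\omega,\mathtt l,\mathtt r)=\frac1{\sqrt{1-(\mathtt l-1)(\mathtt r-1)\gamma^2}}-1,\tag{2}$$

where $\gamma$ is the correlation coefficient of two bits at one check node. This is the same constant as in [1]. The proof also covers stopping sets.

The ingredients have known sources. The symmetry argument is Stein's method of exchangeable pairs, with the transposition that Chatterjee [7] applies to permutation statistics. Tilting two replicas by an essentially quadratic function of their overlap is borrowed from spin glass theory; see Guerra and Toninelli [8]. Lemma 3.2 is a rearrangement of the exact formula in [1], and a reduction of the same form appears in [6].

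Section 2 fixes the notation. Section 3 proves (1) for the weight distribution, and Section 4 treats stopping sets. Section 5 contains some closing comments. The appendix checks that (2) agrees with the expression in [1].

## 2 Preliminaries

### 2.1 LDPC Ensembles

A graph in the ensemble $\mathbb G(n,\mathtt l,\mathtt r)$ has $n$ variable nodes with $\mathtt l$ sockets each and $m=n\mathtt l/\mathtt r$ check nodes with $\mathtt r$ sockets each. The $M=n\mathtt l$ sockets on the two sides are matched uniformly at random. A word $w\in\{0,1\}^n$ sends its bits along the edges and so fills an $m\times\mathtt r$ array, with one row for each check node. It is a codeword if every row belongs to the set $A\subset\{0,1\}^{\mathtt r}$ of words of even weight.

We write $|a|$ for the weight of a word or array. The real inner product $\langle a,a'\rangle$ is the *overlap* of $a$ and $a'$. A bar, as in $\bar a$, means that $\omega$ is subtracted from every entry. We put $v=\omega(1-\omega)$.

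The parameters $\mathtt l,\mathtt r,\omega$ are fixed. The length $n$ runs through the values for which $m$ and $n\omega$ are integers and $M\omega$ is even, since $N=0$ when $M\omega$ is odd. We take $\mathtt r\ge3$. For $\mathtt r=2$ the growth rate is positive only if $\mathtt l=1$, and then $N$ is not random.

### 2.2 Second Moment Method and Types

By Chebyshev's inequality, (1) follows from

$$\lim_{n\to\infty}\frac{\mathbb E[N^2]}{\mathbb E[N]^2}=1+\delta.\tag{3}$$

Let $H$ denote entropy in nats, and let $h(\omega)=H(\omega,1-\omega)$. The *type* of a sequence is its empirical distribution. Besides Stirling's formula we use two textbook facts [9].

- Sequences of length $m$ over a fixed alphabet have polynomially many types, and each type $\nu$ is shared by $e^{mH(\nu)+O(\ln m)}$ sequences, uniformly in $\nu$.
- Gibbs' inequality: for distributions $\nu,\nu'$ we have $H(\nu)\le-\sum\nu\ln\nu'$, with equality only if $\nu=\nu'$.

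## 3 Moment Calculations for Weight Distribution

Of the first moment we need only the growth rate. Let $p(x)=\sum_{a\in A}x^{|a|}$, and let $x_\omega$ be the positive solution of $xp'(x)/p(x)=\mathtt r\omega$. As in [1], we consider the weights for which it exists, namely $0<\mathtt r\omega<\max_{a\in A}|a|$. Define a distribution on $A$ by

$$\mu(a)=x_\omega^{|a|}/p(x_\omega).$$

Under $\mu$ every bit has mean $\omega$. Let $\gamma$ be the correlation coefficient of two distinct bits. The covariance matrix $C$ of the bits has diagonal entries $v$ and off-diagonal entries $v\gamma$, so

$$\operatorname{tr}C^2=\mathtt rv^2\tau,\qquad\text{where }\tau:=1+(\mathtt r-1)\gamma^2.\tag{4}$$

Let $\mathcal A$ be the set of $m\times\mathtt r$ arrays of weight $M\omega$ with all rows in $A$. A fixed word of weight $n\omega$ produces a uniformly random array of weight $M\omega$. Hence

$$\mathbb E[N]=\binom n{n\omega}|\mathcal A|\Big/\binom M{M\omega}.\tag{5}$$

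**Lemma 3.1** [Growth Rate] We have $|\mathcal A|=e^{mH(\mu)+o(n)}$, and therefore $W_{\rm com}(\omega)=\frac{\mathtt l}{\mathtt r}H(\mu)-(\mathtt l-1)h(\omega)$.

*Proof.* If the rows are drawn independently from $\mu$, every array in $\mathcal A$ has probability $x_\omega^{M\omega}/p(x_\omega)^m=e^{-mH(\mu)}$. This gives the upper bound.

For the lower bound, take $m$ rows among which each $a$ occurs $m\mu(a)+O(1)$ times. Their total weight differs from $M\omega$ by a bounded even number. Correct it by changing $O(1)$ rows from weight $0$ to weight $2$, or conversely. The resulting type tends to $\mu$, and all arrays of this type lie in $\mathcal A$. □

We turn to the second moment. Write $\mathbb E[N^2]=\sum_iS_i$, where $S_i$ is the expected number of ordered pairs of codewords of weight $n\omega$ with overlap $i$. The normalized overlap lies in $[\alpha_0,\omega]$, where $\alpha_0=\max(2\omega-1,0)$. On this interval define

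$$I(\alpha)=2h(\omega)-H(\alpha,\,\omega-\alpha,\,\omega-\alpha,\,1-2\omega+\alpha).$$

This is the mutual information of two bits with mean $\omega$ that are both $1$ with probability $\alpha$. It is continuous, nonnegative and smooth in the interior, and

$$I'(\alpha)=\ln\frac{\alpha(1-2\omega+\alpha)}{(\omega-\alpha)^2},\qquad I(\omega^2)=I'(\omega^2)=0,\qquad I''(\omega^2)=\frac1{v^2}.\tag{6}$$

Let $X,X'$ be independent and uniform on $\mathcal A$, with rows $X_j,X'_j$. Put

$$K=\langle X,X'\rangle,\qquad L(K)=M\,I(K/M),\qquad\theta_*=1-1/\mathtt l.$$

**Lemma 3.2** [Second Moment as an Expectation] For $n\alpha_0\le i\le n\omega$,

$$\frac{S_i}{\mathbb E[N]^2}=c_i\,e^{\theta_*L(\mathtt li)}\,\mathrm P(K=\mathtt li),$$

where $|\ln c_i|=O(\ln n)$ uniformly in $i$, and $c_i\to\sqrt{\mathtt l}$ whenever $i/n\to\omega^2$.

*Proof.* Let

$$q_n(i)=\frac{(n\omega)!^2\,(n-n\omega)!^2}{n!\;i!\;(n\omega-i)!^2\,(n-2n\omega+i)!}$$

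be the fraction of pairs of words of length $n$ and weight $n\omega$ that have overlap $i$. Such a pair produces a pair of arrays that is uniform among the $\binom M{M\omega}^2q_M(\mathtt li)$ pairs of weight $M\omega$ and overlap $\mathtt li$. Of these, $|\mathcal A|^2\,\mathrm P(K=\mathtt li)$ lie in $\mathcal A\times\mathcal A$. With (5) this gives

$$\frac{S_i}{\mathbb E[N]^2}=\frac{q_n(i)}{q_M(\mathtt li)}\,\mathrm P(K=\mathtt li).$$

By Stirling's formula, $q_n(i)=e^{-nI(i/n)+O(\ln n)}$ uniformly, and $q_n(i)\sim e^{-nI(i/n)}/(v\sqrt{2\pi n})$ when $i/n\to\omega^2$. Apply this at lengths $n$ and $M$, and note that $M-n=\theta_*M$. □

Next we describe the conditions of the theorem. Let $\hat\nu$ be the type of the sequence of row pairs $(X_j,X'_j)_{j\le m}$. It lies in the polytope $\Pi$ of distributions on $A\times A$ under which both words have mean weight $\mathtt r\omega$. For $\nu\in\Pi$, let $\mathtt r\alpha(\nu)$ be the mean overlap, so that $K=M\alpha(\hat\nu)$. Define

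$$\Phi(\nu)=\frac{\mathtt l}{\mathtt r}H(\nu)+(\mathtt l-1)\big(I(\alpha(\nu))-2h(\omega)\big),\qquad\phi(\alpha)=\max_{\nu\in\Pi:\ \alpha(\nu)=\alpha}\Phi(\nu),$$

where an empty maximum is $-\infty$. Gibbs' inequality gives $\phi(\omega^2)=\Phi(\mu\otimes\mu)=2W_{\rm com}(\omega)$, and the maximum defining $\phi(\omega^2)$ is attained only at $\mu\otimes\mu$.

By Lemma 3.1 and the counting of types, uniformly over the types $\nu\in\Pi$,

$$e^{\theta_*L(M\alpha(\nu))}\,\mathrm P(\hat\nu=\nu)=e^{n(\Phi(\nu)-2W_{\rm com}(\omega))+o(n)}.\tag{7}$$

For rational $\alpha$, the rational points are dense in the rational polytope $\{\nu\in\Pi:\alpha(\nu)=\alpha\}$, and each of them is a type for infinitely many $n$ with $n\alpha$ an integer. So (7) and Lemma 3.2 show that $\phi$ is the growth rate of the terms:

$$\limsup_{n\to\infty}\frac1n\ln S_{n\alpha}=\phi(\alpha).\tag{8}$$

For $a,a'\in A$ let $\underline k=(|a|-\langle a,a'\rangle,\ \langle a,a'\rangle,\ |a'|-\langle a,a'\rangle)$. For a positive vector $\underline t$, let $\nu_{\underline t}$ be the distribution on $A\times A$ proportional to $t_1^{k_1}t_2^{k_2}t_3^{k_3}$. Call $\alpha\in(\alpha_0,\omega)$ *stationary* if, for some $\underline t$,

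$$\sum_{a,a'}\underline k\,\nu_{\underline t}(a,a')=\mathtt r(\omega-\alpha,\alpha,\omega-\alpha),\qquad(\mathtt l-1)I'(\alpha)=\mathtt l\ln\frac{t_2}{t_1t_3}.\tag{9}$$

By Gibbs' inequality, $\nu_{\underline t}$ is the unique distribution of largest entropy with its mean of $\underline k$. Symmetry then forces $t_1=t_3$, so (9) is the system (9), (10), (13) of [1].

With $B$ the covariance matrix of $\underline k$ under $\nu_{\underline t}$ and $\underline u=(-1,1,-1)$, put

$$\sigma_c^2(\alpha)=\frac1{\mathtt{lr}\;\underline uB^{-1}\underline u^T},\qquad\kappa(\alpha)=(\mathtt l-1)I''(\alpha)-\frac1{\sigma_c^2(\alpha)}.$$

The number $\kappa/(2n)$ is what [1] calls the coefficient of $\Delta^2$. The overlap $\omega^2$ is stationary, with $\underline t=(x_\omega,x_\omega^2,x_\omega)$ and $\nu_{\underline t}=\mu\otimes\mu$. We assume from now on that $W_{\rm com}(\omega)>0$ and that the following conditions hold.

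1. $\kappa(\omega^2)<0$, and no other stationary overlap is a global maximum point of $\phi$.
2. $\limsup_{n\to\infty}\frac1n\ln S_{n\alpha_0}<2W_{\rm com}(\omega)$.

The appendix shows that $\kappa(\omega^2)<0$ is equivalent to $\theta_*\tau<1$.

Remark: In Lemma 3.4 of [1] the first condition is worded as "$\omega^2$ is the only stationary overlap with $\kappa<0$", the sign of $\kappa=\phi''$ serving as the test for a local maximum. The text introducing that lemma asks that $\omega^2$ be the unique global maximum among the stationary overlaps, and this is what its proof uses. We follow that reading, which also allows lower local maxima. The wording alone leaves open one further case, a global maximum elsewhere at which $\kappa$ is exactly zero. This case is tacitly excluded in [1], and we exclude it too. If such a maximum lay above $2W_{\rm com}(\omega)$, then by (7) the ratio in (3) would be unbounded.

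For $0\le\theta\le\theta_*$ we tilt the distribution of $(X,X')$ by setting

$$Z(\theta)=\mathbb E\big[e^{\theta L(K)}\big],\qquad\mathrm P_\theta(X,X')=\frac{e^{\theta L(K)}}{Z(\theta)\,|\mathcal A|^2}.$$

All estimates below are uniform in $\theta\in[0,\theta_*]$.

**Lemma 3.3** [Typical Pairs] There is a sequence $\eta_n\to0$ such that, for large $n$,

$$\mathrm P_\theta\big(\|\hat\nu-\mu\otimes\mu\|>\eta_n\big)\le e^{-\sqrt n}.$$

*Proof.* We first show that $\mu\otimes\mu$ is the only maximizer of $\Phi$ on $\Pi$. Let $\nu$ be a maximizer and $\alpha=\alpha(\nu)$, so that $\Phi(\nu)\ge2W_{\rm com}(\omega)$. Condition 2 and (8) exclude $\alpha=\alpha_0$. If $\alpha=\omega$, the two words coincide, so $H(\nu)\le H(\mu)$ and $\Phi(\nu)\le W_{\rm com}(\omega)$. This is excluded because $W_{\rm com}(\omega)>0$. Thus $I$ is smooth near $\alpha$.

The distribution $\nu$ has full support. Otherwise, mixing in an amount $\varepsilon$ of $\mu\otimes\mu$ would raise $H$ by order $\varepsilon\ln(1/\varepsilon)$ while changing $I$ by $O(\varepsilon)$. Lagrange multipliers now give

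$$\mathtt l\ln\nu(a,a')=(\mathtt l-1)I'(\alpha)\langle a,a'\rangle+\lambda_0+\lambda_1|a|+\lambda_2|a'|.$$

This says that $\nu=\nu_{\underline t}$ with $\underline t$ satisfying (9). By Condition 1 we have $\alpha=\omega^2$, and so $\nu=\mu\otimes\mu$.

Since $L\ge0$, we have $Z(\theta)\ge1$, and $\mathrm P_\theta(\hat\nu=\nu)$ is at most the left side of (7). By compactness, for each fixed $\eta>0$ the probability that $\|\hat\nu-\mu\otimes\mu\|\ge\eta$ is therefore exponentially small in $n$. Let $\eta$ tend to zero slowly enough. □

Call $(X,X')$ *typical* if $\|\hat\nu-\mu\otimes\mu\|\le\eta_n$. The remaining pairs contribute $o(1)$ to the $\mathrm P_\theta$-expectation of any polynomially bounded variable. Put

$$U=K-M\omega^2=\sum_{j=1}^m\langle\bar X_j,\bar X_j'\rangle,\qquad Y=\frac U{v\sqrt M}.$$

A modification of the pair that lowers $K$ by a bounded integer $d$ multiplies its probability by

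$$Q_d=e^{\theta(L(K-d)-L(K))}.$$

This factor is polynomially bounded, because $L$ is a constant plus four terms $y\ln y$ with $0\le y\le M$. On typical pairs $U=o(M)$, so (6) and Taylor's formula give

$$L(K)=(1+o(1))\frac{Y^2}2,\qquad Q_d=1-\frac{\theta dU}{Mv^2}+o\Big(\frac{|U|}M\Big)+O\Big(\frac1M\Big).\tag{10}$$

Finally, $\mathrm P_\theta$ is invariant under permuting the rows, or the entries within a row, in the same way in both arrays. In particular, given $\hat\nu$, the row pairs appear in uniformly random order.

The next lemma is the main step.

**Lemma 3.4** [Exchanging Two Rows] We have $Z(\theta_*)\to(1-\theta_*\tau)^{-1/2}$.

*Proof.* Let $V=V(\theta)=\mathbb E_\theta[Y^2]$ and

$$D=\langle X_1-X_2,\ X_1'-X_2'\rangle.$$

Exchanging the rows $X'_1$ and $X'_2$ is an involution of $\mathcal A\times\mathcal A$ that sends $(U,D)$ to $(U-D,-D)$. Using it as a change of variables gives the exact identity

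$$\mathbb E_\theta[DU]=-\mathbb E_\theta\big[D(U-D)Q_D\big].$$

Since $D$ is bounded, (10) turns this into

$$2\,\mathbb E_\theta[DU]=\mathbb E_\theta\big[D^2(1+\theta Y^2)\big]+o(1+V).\tag{11}$$

Consider the right side first. Given a typical $\hat\nu$, the four rows $X_1,X_2,X'_1,X'_2$ are within $o(1)$ in total variation of four independent samples from $\mu$. For such samples, $D$ is the inner product of two independent centered vectors with covariance $2C$. Hence, by (4),

$$\mathbb E_\theta[D^2\mid\hat\nu]=4\mathtt rv^2\tau+o(1).$$

As $Y$ is a function of $\hat\nu$, the right side of (11) equals $4\mathtt rv^2\tau(1+\theta V)+o(1+V)$.

On the left side, the symmetry between rows gives

$$\mathbb E_\theta[DU]=\frac2m\mathbb E_\theta[U^2]-2\,\mathbb E_\theta\big[U\langle\bar X_1,\bar X'_2\rangle\big].$$

The first term is $2\mathtt rv^2V$. For the second, condition on $K,X_1,X_1'$. The $M-\mathtt r$ entries of $\bar X'$ outside the first row then have a common mean. This mean is $O(1/M)$, because the entries of $\bar X'$ sum to zero. The second term is therefore $O(\mathbb E_\theta|U|/M)=o(1)$.

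Thus (11) reads

$$V=\tau(1+\theta V)+o(1+V).$$

Since $1-\theta\tau\ge1-\theta_*\tau>0$, it follows that $V(\theta)\to\tau/(1-\theta\tau)$ uniformly. Now $(\ln Z)'(\theta)=\mathbb E_\theta[L(K)]$, which is $V(\theta)/2+o(1)$ by (10). As $Z(0)=1$,

$$\ln Z(\theta_*)\to\frac12\int_0^{\theta_*}\frac{\tau\,d\theta}{1-\theta\tau}=-\frac12\ln(1-\theta_*\tau).\qquad\square$$

Only multiples of $\mathtt l$ occur as values of $K$ in Lemma 3.2. Their share is found by a second modification of the pair.

**Lemma 3.5** [Moving One Bit] We have $\mathrm P_{\theta_*}(\mathtt l\text{ divides }K)\to1/\mathtt l$.

*Proof.* Let $\pi_j=\mathrm P_{\theta_*}(K\equiv j)$, with congruences modulo $\mathtt l$. Take $a=(1,1,0,\dots,0)$ and $a'=(1,0,1,0,\dots,0)$, and note that $\mu(a)=\mu(a')>0$. Consider the events

$$\{X_1=a,\ X'_1=a',\ K\equiv j\}\qquad\text{and}\qquad\{X_1=a,\ X'_1=a,\ K\equiv j+1\}.$$

Conditioning on $\hat\nu$ shows that their probabilities are $\mu(a)^2\pi_j+o(1)$ and $\mu(a)^2\pi_{j+1}+o(1)$. Replacing $X'_1$ by $a$ is a bijection from the first event to the second. It multiplies probabilities by $Q_{-1}$, which is $1+o(1)$ on typical pairs. Hence $\pi_{j+1}=\pi_j+o(1)$ for every $j$. □

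**Theorem 3.6** [Rathi's Bound] Consider the ensemble $\mathbb G(n,\mathtt l,\mathtt r)$. If $W_{\rm com}(\omega)>0$ and Conditions 1 and 2 hold, then (3) holds with $\delta$ given by (2). Consequently (1) holds for every $\epsilon>0$.

*Proof.* Summing Lemma 3.2 over $i$ gives

$$\frac{\mathbb E[N^2]}{\mathbb E[N]^2}=Z(\theta_*)\;\mathbb E_{\theta_*}\big[c_{K/\mathtt l}\,\mathbf 1\{\mathtt l\text{ divides }K\}\big].$$

The factor $c_{K/\mathtt l}$ is polynomially bounded, and it equals $\sqrt{\mathtt l}+o(1)$ on typical pairs. By Lemmas 3.4 and 3.5 the right side tends to

$$\frac1{\sqrt{1-\theta_*\tau}}\cdot\frac{\sqrt{\mathtt l}}{\mathtt l}=\frac1{\sqrt{\mathtt l-(\mathtt l-1)\tau}}=\frac1{\sqrt{1-(\mathtt l-1)(\mathtt r-1)\gamma^2}}.\qquad\square$$

The constant is easy to evaluate. With $z=(1-x_\omega)/(1+x_\omega)$, the means of $(-1)^{a_1}$ and $(-1)^{a_1+a_2}$ under $\mu$ are $(z+z^{\mathtt r-1})/(1+z^{\mathtt r})$ and $(z^2+z^{\mathtt r-2})/(1+z^{\mathtt r})$. Hence

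$$\gamma=\frac{z^{\mathtt r-2}(1-z^2)}{1-z^{2\mathtt r-2}}.$$

For the $(3,4)$ ensemble at $\omega=0.112159$ we find $\gamma\approx0.2608$ and $1-\delta/0.95^2\approx0.6679$. For the $(3,6)$ ensemble at $\omega=0.0227334$ we find $\gamma\approx0.1853$ and $1-\delta/0.95^2\approx0.7406$. Both values agree with the tables in [1].

## 4 Moment Calculations for Stopping Set Distribution

A set of variable nodes is a stopping set if no check node is joined to it by exactly one edge. Let $S(G,ns)$ be the number of stopping sets of size $ns$. It is the count studied in Section 3, with $\omega=s$ and

$$A=\{a\in\{0,1\}^{\mathtt r}:|a|\ne1\},\qquad p(x)=(1+x)^{\mathtt r}-\mathtt rx.$$

The proof of Theorem 3.6 used only that $A$ is invariant under permutations of the coordinates and contains the words of weight $0$ and $2$, except in the rounding step of Lemma 3.1. In that step we may now use a row of weight $3$ as well, so $Ms$ need not be even.

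Define $\mu$, $\gamma$, $\phi$ and $\kappa$ from the new set $A$. If the growth rate of $\mathbb E[S(G,ns)]$ is positive and Conditions 1 and 2 hold, then

$$\liminf_{n\to\infty}\mathrm P\left(1-\epsilon\le\frac{S(G,ns)}{\mathbb E[S(G,ns)]}\le1+\epsilon\right)\ge1-\frac{\delta(s,\mathtt l,\mathtt r)}{\epsilon^2},$$

with $\delta$ again given by (2). The appendix applies unchanged, so this is the bound of [1, Section 4].

## 5 Discussion

The conditions on the dominant overlap are needed only to obtain the law of large numbers in Lemma 3.3 and the inequality $\theta_*\tau<1$. After that, the constant comes from the equation $V=\tau(1+\theta V)$ and one elementary integral. The subexponential factor of $\mathbb E[N]$ is never computed, and the lattice on which the overlaps lie enters only through Lemma 3.5. As in [1], the conditions have to be checked for the given degrees and weight.

Formula (2) can also be written as

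$$1+\delta=\exp\Big(\sum_{j\ge1}\frac{\big((\mathtt l-1)(\mathtt r-1)\big)^j}{2j}\,\gamma^{2j}\Big).$$

The coefficient of $\gamma^{2j}$ is the limiting mean number of cycles of length $2j$ in the graph. This is the form that arises in small subgraph conditioning [5, 6], and it suggests that short cycles account for the whole variance. We do not prove this here.

## 6 Appendix

We compare our quantities with those of [1]. Let $b$ be the variance of $|a|$ under $\mu$, and let $B$ and $\sigma_c$ be taken at $\alpha=\omega^2$. In the notation of [1], $b=b_p(x_\omega)$ and $B=B_f(x_\omega,x_\omega^2,x_\omega)$, and the constant is

$$\frac{b\sqrt{\mathtt r}\,v\,\sigma_c}{\sqrt{\det B\,\big(v^2-(\mathtt l-1)\sigma_c^2\big)}}-1.\tag{12}$$

Under $\mu\otimes\mu$ the variables $|a|$, $|a'|$ and $\langle\bar a,\bar a'\rangle$ are uncorrelated, because the third has mean zero given either word. By (4) their variances are $b$, $b$ and $\mathtt rv^2\tau$. Up to additive constants they are the entries of $T\underline k^T$, where

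$$T=\begin{pmatrix}1&1&0\\0&1&1\\-\omega&1-2\omega&-\omega\end{pmatrix},\qquad\det T=-1,\qquad T\underline u^T=(0,0,1)^T.$$

Thus $TBT^T=\operatorname{diag}(b,b,\mathtt rv^2\tau)$, and

$$\det B=b^2\mathtt rv^2\tau,\qquad\sigma_c^2=\frac{v^2\tau}{\mathtt l},\qquad\kappa(\omega^2)=-\frac{\mathtt l\,(1-\theta_*\tau)}{v^2\tau}.$$

So $\kappa(\omega^2)<0$ exactly when $\theta_*\tau<1$. Moreover, (12) equals $(\mathtt l-(\mathtt l-1)\tau)^{-1/2}-1$, which is (2).

The remark in Section 3 also used that $\kappa=\phi''$ at a stationary overlap. The matrix $B$ is invertible, since $\underline k$ takes the values $(0,0,0)$, $(2,0,0)$, $(0,2,0)$ and $(0,0,2)$. It is the Jacobian of the mean of $\underline k$ with respect to $\ln\underline t$. The first equation in (9) therefore determines $\underline t$ smoothly near a stationary $\alpha$, with $d\ln\underline t/d\alpha=\mathtt r\,\underline uB^{-1}$. Differentiating $\phi(\alpha)=\Phi(\nu_{\underline t})$ gives

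$$\phi'(\alpha)=(\mathtt l-1)I'(\alpha)-\mathtt l\ln\frac{t_2}{t_1t_3},$$

and differentiating once more gives $\phi''=\kappa$.
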